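\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=2.5cm,bottom=3cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{set-up}[theorem]{Set-up}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\QEDB}{\hfill\ensuremath{\square}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Syzygy bundles of Ulrich bundles are semistable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $E$ be an Ulrich bundle on a smooth projective variety with a very ample polarization, over an algebraically closed field of any characteristic. We prove that the syzygy bundle of $E(m)$ is slope semistable for every $m\geq 0$. Apart from some cases of sectional genus zero, it is stable exactly when $E$ is stable. Semistability was known for $m\gg 0$, and for $m=0$ when the sectional genus is smaller than the degree. In particular, a conjecture of Mir\'o-Roig holds with no lower bound on the twist. The main tool is a Castelnuovo--Severi inequality for sheaves of arbitrary rank.
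\end{abstract}

\section{Introduction}
Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $\Bbbk$. To a globally generated vector bundle $E$ on $X$ one attaches its {\it syzygy bundle} $M_E$ by means of the exact sequence
\begin{equation}\label{*}
0\to M_E\to H^0(E)\otimes\cO_X\to E\to 0.
\end{equation}

The basic problem is to decide when $M_E$ is slope (semi)stable. On a curve of genus $g$, Ein and Lazarsfeld proved stability for line bundles of degree at least $2g+1$ (\cite{EL92}), and Butler proved semistability for semistable bundles of slope at least $2g$ (\cite{But94}, Theorem 1.2). In higher dimensions, the case of sufficiently positive line bundles was settled by Ein--Lazarsfeld--Mustopa for surfaces (\cite{ELM13}) and by Rekuski in general (\cite{Rek24}). High twists of bundles on surfaces are studied in \cite{BP23} and \cite{MRa24}. Results that require no large twist concern special varieties. Examples are Flenner's theorem that $M_{\cO_{\PP^n}(m)}$ is semistable for all $m\geq 1$ (\cite{Fle84}, Corollary 2.2), and the theorem that $M_L$ is $L$-stable for every ample and globally generated line bundle $L$ on a minimal complex surface of Kodaira dimension zero, due to Camere, Caucci--Lahoz and Mukherjee--Raychaudhury (\cite{Cam12}, \cite{CL21}, \cite{MR21}). No such statement holds for all line bundles on all varieties, even in Picard rank one (see \cite{Sar26}).

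This paper is motivated by the works of Bangere--Mukherjee--Raychaudhury and Mir\'o-Roig on Ulrich bundles. Fix a very ample line bundle $H$ of degree $d=H^n$ and sectional genus $g$. An Ulrich bundle is a bundle whose direct image under a finite linear projection to $\PP^n$ is trivial, so it plays on $X$ the role that the structure sheaf plays on $\PP^n$. It has slope $d+g-1$, and thus Butler's theorem applies to its restriction to a curve section when $g\leq d-1$. In \cite{BMR22}, Proposition 3.6, the semistability of $M_E$ for an Ulrich bundle $E$ is proved under a numerical condition on $H^n$ and $K_X\cdot H^{n-1}$. Mir\'o-Roig deduced it from Butler's theorem for K3 surfaces and for Fano varieties of index at least $n-2$ (\cite{Mir26}, Theorem 3.8). She conjectured that, on any $X$, the bundle $M_{E(m)}$ is semistable for $m\gg 0$ (\cite{Mir26}, Conjecture 3.11), and Mondal has treated this conjecture in characteristic zero (\cite{Mon26}).

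In general $g$ can be as large as $\binom{d-1}{2}$, and then the slope of $E$ is only about half of Butler's bound. Our main result says that nevertheless neither a numerical condition nor a twist is needed.

\begin{theorem}
($=$ Theorem \ref{mainthm}) Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field, and let $H$ be a very ample line bundle of degree $d\geq 2$ and sectional genus $g$. Let $E$ be an Ulrich bundle for $(X,H)$ and let $m\geq 0$ be an integer.
\begin{itemize}
\item[(1)] The syzygy bundle $M_{E(m)}$ is semistable with respect to $H$.
\item[(2)] Assume that $g\geq 1$, or that $n\geq 2$ and $m\geq 1$. Then $M_{E(m)}$ is stable with respect to $H$ if and only if $E$ is.
\end{itemize}
\end{theorem}

The omitted case $d=1$ is Flenner's theorem. The assumption in (2) is needed, and very ampleness cannot be weakened to ampleness and global generation (Remark \ref{sharp}). As a concrete instance, if $AB=\phi\cdot\mathrm{Id}$ is a matrix factorization of the equation of a smooth hypersurface $X$ of degree at least two and the entries of $A$ are linear, then the image of $A|_X$ is semistable. We point out that \cite{Mir26}, Remark 3.10 asserts that $M_E$ is not semistable for Ulrich bundles of rank two on plane quintics. The reason given there is that Butler's bound fails. That bound is only a sufficient condition, and the theorem shows that these bundles are in fact semistable.

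The semistability of $M_E$ comes from the following inequality, which is valid whether or not $X$ carries an Ulrich bundle.

\begin{theorem}
($=$ Theorem \ref{CS}) Let $(X,H)$ be as above. Let $Q$ be a torsion-free sheaf on $X$, generated at a general point by a subspace $W\subseteq H^0(Q)$. Assume that no nonzero element of $W$ vanishes on a general zero-dimensional linear section of $X$. Then
$$c_1(Q)\cdot H^{n-1}\geq \frac{d+g-1}{d-1}\,\bigl(\dim W-\rk (Q)\bigr).$$
\end{theorem}

For a pencil on a curve this is the classical Castelnuovo--Severi inequality $g\leq (d-1)(\deg Q-1)$. For an Ulrich bundle with all of its sections it is an equality.

Our proofs use a generic projection $\pi:X\to\PP^n$ in place of restriction to curves. On the Galois closure of $\pi$, Newton interpolation filters the direct image of a sheaf $Q$ by $d$ twists of conjugates of $Q$. Double transitivity of the monodromy, as in the uniform position principle (\cite{ACGH85}, Chapter III), determines the degrees of these twists. This bounds the slopes of subsheaves of $\pi_*Q$ when $Q$ is semistable (Lemma \ref{sscase}). The closest earlier bounds that we know are those of Ohbuchi on the splitting type of $\pi_*\cO_X$ for curves (\cite{Oh97}; see also \cite{DP15}, \cite{VV24}). The sheaves $Q$ that arise from subsheaves of $M_{E(m)}$ need not be semistable. We deal with them by a weighted sum over the Harder--Narasimhan filtration when $m=0$, and by a second filtration together with Flenner's theorem when $m\geq 1$.

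Finally, in Proposition \ref{unobs} we adapt \cite{MR21}, Proposition 3.7 to these bundles. On a surface with $p_g=0$, such as an Enriques or a bielliptic surface, they are smooth points of their moduli spaces, and we find the local dimension.

\vspace{5pt}

\noindent\textbf{Conventions.} The field $\Bbbk$ is algebraically closed of arbitrary characteristic, and varieties are irreducible. For a torsion-free sheaf $Q$ on $X$ we write $Q(m)=Q\otimes H^{\otimes m}$, $\deg Q=c_1(Q)\cdot H^{n-1}$ and $\mu(Q)=\deg Q/\rk(Q)$. On $\PP^n$ degrees are taken with respect to $\cO(1)$. (Semi)stability always means slope (semi)stability, and $\mu_{\max}$, $\mu_{\min}$ are the extreme Harder--Narasimhan slopes. An open set is {\it big} if its complement has codimension at least two. Ranks, degrees and semistability can be computed on any big open set.

\section{Preliminaries on projections and Ulrich bundles}

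Throughout, $X$ is a smooth projective variety of dimension $n\geq 1$ and $H$ is a very ample line bundle with $d=H^n\geq 2$. The sectional genus is defined by $2g-2=(K_X+(n-1)H)\cdot H^{n-1}$. We set
\begin{equation}\label{tau}
\tau:=\frac{d+g-1}{d-1}=1+\frac{g}{d-1}.
\end{equation}
A curve section is birational to a plane curve of degree $d$, so $g\leq\binom{d-1}{2}$. Hence $1\leq\tau\leq d/2$.

\subsection{Generic projections} We first recall the part of the uniform position principle that holds in every characteristic.

\begin{lemma}\label{generic}
Choose general sections $\sigma_2,\dots,\sigma_n\in H^0(H)$, and then general sections $\sigma_0,\sigma_1\in H^0(H)$. The morphism $\pi=[\sigma_0:\dots:\sigma_n]:X\to\PP^n$ is finite and separable of degree $d$. The preimage of a general line is a smooth irreducible curve of genus $g$, and the monodromy group of $\pi$ is doubly transitive.
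\end{lemma}

\noindent\textit{Proof.} By Bertini's theorem, $C=\{\sigma_2=\dots=\sigma_n=0\}$ is a smooth irreducible curve. It is the preimage of a line $\ell$, and $\sigma_0,\sigma_1$ cut out disjoint reduced divisors on it. This gives all the assertions except the last, and shows that $\pi$ is \'etale over a point of $\ell$.

Let $\Lambda$ be the linear system cut out on $C$ by $|H|$. It has dimension at least two, since $d\geq 2$. The set of triples $(o,o',D)$, where $o\neq o'$ are points of $D\in\Lambda$, is a projective bundle over the complement of the diagonal in $C\times C$. It is therefore irreducible, and it dominates $\Lambda$. By Bertini's irreducibility theorem (\cite{Jou83}, Th\'eor\`eme 6.10), its preimage over a general line of $\Lambda$ is irreducible. This preimage is the complement of the diagonal in $C\times_\ell C$. Thus the monodromy group of $C\to\ell$ is doubly transitive, and it is a subgroup of the monodromy group of $\pi$.\QEDB\par

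\vspace{5pt}

The next construction will be applied to this projection, and also to a projection of a curve from one of its points. For that reason we do not assume very ampleness or double transitivity in it.

\begin{set-up}\label{setup}
Let $\pi:X\to\PP^n$ be a finite separable morphism of degree $d\geq 2$ from a smooth projective variety, and assume that the preimage of some line is a smooth curve. Let $g$ be the genus of this curve, put $H=\pi^*\cO(1)$, and define $\tau$ by \eqref{tau}. Let $f:Z\to\PP^n$ be the normalization of $\PP^n$ in the Galois closure of $\Bbbk(X)/\Bbbk(\PP^n)$, and let $\Gamma$ be the Galois group. There are $d$ morphisms $p_1,\dots,p_d:Z\to X$ over $\PP^n$. We call them the {\it sheets} and number them arbitrarily. For a torsion-free sheaf $A$ on $Z$ we put
$$\deg A:=\frac{d}{|\Gamma|}\;c_1(A)\cdot (f^*\cO(1))^{n-1},$$
and similarly for divisors. With this normalization $\deg p_j^*Q=\deg Q$ for a sheaf $Q$ on $X$, and $\deg f^*N=d\deg N$ for a sheaf $N$ on $\PP^n$.
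\end{set-up}

All statements on $Z$ are understood over a big open subset of $\PP^n$, above which $Z$ is smooth and the torsion-free sheaves in question are locally free. Each $p_j$ is a Galois cover, so $p_j^*Q$ is semistable whenever $Q$ is. Indeed, the maximal destabilizing subsheaf of $p_j^*Q$ is Galois invariant and hence descends to $X$ (cf. \cite{HL97}, Lemma 3.2.2).

Let $Q$ be a torsion-free sheaf on $X$. There are evaluation maps $f^*\pi_*Q=p_j^*\pi^*\pi_*Q\to p_j^*Q$. Let $\mathcal{K}_j$ be the intersection of the kernels of the first $j$ of them, so that $\mathcal{K}_0=f^*\pi_*Q$ and $\mathcal{K}_d=0$. For a subsheaf $N\subseteq\pi_*Q$ we set
$$I_j:=(f^*N\cap\mathcal{K}_{j-1})/(f^*N\cap\mathcal{K}_j)\subseteq p_j^*Q\qquad (1\leq j\leq d).$$
These are the graded pieces of a filtration of $f^*N$, so
\begin{equation}\label{sums}
\sum_j\rk(I_j)=\rk(N),\qquad \sum_j\deg I_j=d\deg N.
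\end{equation}

\begin{lemma}\label{newton}
In Set-up \ref{setup}, the equalizer $R_{ij}$ of two distinct sheets $p_i,p_j$ is an effective divisor, and the following hold.
\begin{itemize}
\item[(1)] The average of the numbers $\deg R_{ij}$ is $2\tau$. If $\Gamma$ is doubly transitive on the sheets, then each of them equals $2\tau$.
\item[(2)] We have $I_j\subseteq p_j^*Q\bigl(-\sum_{i<j}R_{ij}\bigr)$, with equality when $N=\pi_*Q$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof.} Let $\ell$ be a line with smooth preimage. The fibre of $\pi$ over a point of $\ell$ is a finite subscheme of a smooth curve, so its coordinate ring is generated by one element. By Nakayama's lemma, near such a point we have $\pi_*\cO_X=\cO_{\PP^n}[u]/(\phi(u))$ with $\phi$ monic of degree $d$. The locus where such a presentation exists is open and contains $\ell$. It is therefore big, and we work over it.

On $Z$ we have $\phi(u)=\prod_i(u-u_i)$, where the functions $u_i=p_i^*u$ are distinct. The equalizer $R_{ij}$ is defined by $u_j-u_i$. The ramification divisor $R\sim K_X+(n+1)H$ of $\pi$ is defined by $\phi'(u)$, and $\phi'(u_j)=\prod_{i\neq j}(u_j-u_i)$. Hence $p_j^*R=\sum_{i\neq j}R_{ij}$. Since $\deg R=2(d+g-1)=2\tau(d-1)$, and $\Gamma$ preserves degrees, (1) follows.

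The sheaf $f^*\pi_*Q$ is a locally free module over $\cO_Z[u]/(\phi(u))$, and the $j$-th evaluation map is reduction modulo $u-u_j$. Consequently $\mathcal{K}_{j-1}=(u-u_1)\cdots(u-u_{j-1})\,f^*\pi_*Q$. Its image in $p_j^*Q$ is $(u_j-u_1)\cdots(u_j-u_{j-1})\,p_j^*Q$, which gives (2).\QEDB\par

\vspace{5pt}

Combining \eqref{sums} with Lemma \ref{newton}, we get for every nonzero torsion-free sheaf $Q$ on $X$
\begin{equation}\label{push}
\deg\pi_*Q=\deg Q-\tau(d-1)\rk(Q),\qquad d\,\mu_{\max}(\pi_*Q)\leq\mu_{\max}(Q).
\end{equation}
From now on $\pi$ denotes a projection as in Lemma \ref{generic}.

\subsection{Ulrich bundles} We now recall the bundles to which the main theorem applies.

\begin{definition}
A nonzero vector bundle $E$ on $X$ is an {\it Ulrich bundle} for $(X,H)$ if $H^i(E(-j))=0$ for all $i\geq 0$ and all $1\leq j\leq n$.
\end{definition}

\begin{theorem}\label{ES}
(\cite{ES03}, Proposition 2.1; see also \cite{Bea18}) A vector bundle $E$ of rank $r$ is an Ulrich bundle if and only if $\pi_*E\cong\cO_{\PP^n}^{\oplus dr}$.
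\end{theorem}

Let $E$ be an Ulrich bundle of rank $r$ and let $m\geq 0$. Then $\pi_*E(m)\cong\cO(m)^{\oplus dr}$, so $E(m)$ is globally generated and has no higher cohomology. By \eqref{push}, $E$ is semistable of slope $\tau(d-1)$. We introduce the numbers
\begin{equation}\label{lambda}
P:=\binom{m+n}{n},\qquad c:=\begin{cases}(P-1)/m&\text{if }m\geq 1,\\ 1&\text{if }m=0,\end{cases}\qquad \lambda:=\frac{\tau(d-1)+md}{dP-1}.
\end{equation}
Thus $P=1+cm$, and $c\geq n$ if $m\geq 1$. Since $h^0(E(m))=drP$, the sequence \eqref{*} gives
\begin{equation}\label{slopeM}
\rk(M_{E(m)})=r(dP-1),\qquad \mu(M_{E(m)})=-\lambda.
\end{equation}

We need two facts about sheaves on $\PP^n$. The second is Flenner's theorem, and we include the characteristic-free argument of Coand\u{a} (\cite{Coa11}).

\begin{lemma}\label{onPn}
\begin{itemize}
\item[(1)] A globally generated torsion-free sheaf on $\PP^n$ has nonnegative degree, and it is trivial if its degree is zero. A saturated subsheaf of degree zero of a trivial bundle is trivial.
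\item[(2)] If $m\geq 1$, every subsheaf $B$ of a direct sum of copies of $M_{\cO(m)}$ satisfies $\rk(B)\leq -c\deg B$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof.} (1) If $N$ is globally generated of rank $b$, then $b$ general sections give an injection $\cO^{\oplus b}\to N$, so $\deg N\geq 0$. If $\deg N=0$, this map is an isomorphism on a big open set. Then $\cO^{\oplus b}\subseteq N\subseteq N^{**}=\cO^{\oplus b}$. For the last assertion, apply this to the quotient.

(2) The slope of $M_{\cO(m)}$ is $-1/c$, so it suffices to show that this bundle is semistable. A subsheaf of rank $b\geq 1$ and degree $-a$ gives a nonzero section of $\wedge^bM_{\cO(m)}\otimes\cO(a)$. Green's vanishing theorem says that this bundle has no sections if $b\geq h^0(\cO(a))$ (\cite{Gre84}, Theorem (3.a.1); \cite{Coa11}, Lemma 1.2). Hence $a\geq 1$ and $b\leq\binom{a+n}{n}-1$. If $a\leq m$, this is at most $ca$ by convexity. If $a>m$, then $b\leq P-1<ca$.\QEDB\par

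\section{Syzygy bundles of Ulrich bundles}

In this section we prove the two theorems of the introduction, and then describe the moduli spaces at the resulting stable bundles on surfaces with $p_g=0$.

\subsection{A Castelnuovo--Severi inequality for sheaves} We begin with direct images of semistable sheaves.

\begin{lemma}\label{sscase}
Let $Q$ be a semistable torsion-free sheaf of rank $q$ on $X$. Let $N\subseteq\pi_*Q$ be a nonzero subsheaf, and put $x=\rk(N)/q$. Then
$$d\,\mu(N)\leq\mu(Q)-\tau(x-1).$$
If equality holds, then $x$ is an integer, and $f^*N\to\bigoplus_{j\in J}p_j^*Q$ is generically an isomorphism for every set $J$ of $x$ sheets.
\end{lemma}

\noindent\textit{Proof.} Let $t_j=\rk(I_j)$, so that $0\leq t_j\leq q$ and $\sum t_j=xq$. By Lemma \ref{newton}, $I_j$ is a subsheaf of a semistable sheaf of slope $\mu(Q)-2\tau(j-1)$. Thus \eqref{sums} gives
$$d\deg N\leq xq\,\mu(Q)-2\tau\sum_j(j-1)t_j.$$
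Write $x=b+\theta$ with $b\in\mathbb{Z}$ and $0\leq\theta<1$. The last sum is smallest precisely for $(t_j)=(q,\dots,q,\theta q,0,\dots,0)$, with $b$ entries equal to $q$. Hence
$$2\sum_j(j-1)t_j\geq q\bigl(b(b-1)+2b\theta\bigr)=q\bigl(x(x-1)+\theta(1-\theta)\bigr).$$
Dividing by $xq$ gives the inequality. Equality forces $\theta=0$ and $t_1=\dots=t_x=q$, and it does so for every numbering of the sheets.\QEDB\par

\vspace{5pt}

Next we remove the assumption that $Q$ is semistable.

\begin{definition}
A {\it pair} $(Q,N)$ consists of a nonzero torsion-free sheaf $Q$ on $X$ and a subsheaf $N\subseteq\pi_*Q$ such that $\pi^*N\to Q$ is generically surjective. For a saturated subsheaf $Q'\subseteq Q$ we write $N(Q'):=N\cap\pi_*Q'$.
\end{definition}

A pair satisfies $\rk(Q)\leq\rk(N)\leq d\rk(Q)$. If $Q'\neq Q$, then $(Q/Q',N/N(Q'))$ is again a pair. A filtration $0=Q^0\subset\dots\subset Q^s=Q$ by saturated subsheaves has graded pieces
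\begin{equation}\label{graded}
Q_k:=Q^k/Q^{k-1},\qquad N_k:=N(Q^k)/N(Q^{k-1})\subseteq\pi_*Q_k,
\end{equation}
and we put $q_k=\rk(Q_k)$ and $x_k=\rk(N_k)/q_k$.

\begin{proposition}\label{weighted}
Let $(Q,N)$ be a pair and let $a\in\mathbb{Q}$. Assume that $\deg(N/N(Q'))\geq a\rk(N/N(Q'))$ for every saturated subsheaf $Q'\subseteq Q$. Then
$$\deg Q\geq ad\rk(Q)+\tau\bigl(\rk(N)-\rk(Q)\bigr).$$
If equality holds, then for the Harder--Narasimhan filtration of $Q$ we have $x_1>\dots>x_s\geq 1$, each $N_k$ has slope $a$, and each $N_k\subseteq\pi_*Q_k$ gives equality in Lemma \ref{sscase}.
\end{proposition}

\noindent\textit{Proof.} We use the notation \eqref{graded} for the Harder--Narasimhan filtration of $Q$. Put
$$y_k:=\deg N_k-a\rk(N_k),\qquad z_k:=1+\frac{\mu(Q_k)-ad}{\tau}.$$
Then $z_1>\dots>z_s$, and the hypothesis says that $Y_k:=y_k+\dots+y_s\geq 0$ for all $k$. Lemma \ref{sscase} gives
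\begin{equation}\label{yk}
d\,y_k\leq\tau q_k\,x_k(z_k-x_k),
\end{equation}
and this is also true when $N_k=0$. Since $(Q_s,N_s)$ is a pair we have $x_s\geq 1$. As $y_s\geq 0$, it follows from \eqref{yk} that $z_s\geq x_s\geq 1$. So all the $z_k$ are positive, and summation by parts yields
\begin{equation}\label{abel}
\sum_{k=1}^s\frac{y_k}{z_k}=\frac{Y_1}{z_1}+\sum_{k=2}^s\Bigl(\frac1{z_k}-\frac1{z_{k-1}}\Bigr)Y_k\geq 0.
\end{equation}
Now divide \eqref{yk} by $z_k$, sum over $k$, and use the identity $x(z-x)/z=(z-x)-(z-x)^2/z$. We obtain
$$0\leq d\sum_k\frac{y_k}{z_k}\leq\tau\sum_kq_k(z_k-x_k)-\tau\sum_k\frac{q_k(z_k-x_k)^2}{z_k}.$$
The inequality follows, because
$$\tau\sum_kq_k(z_k-x_k)=\deg Q-ad\rk(Q)-\tau\bigl(\rk(N)-\rk(Q)\bigr).$$
If this number is zero, then $x_k=z_k$ for all $k$ and the sum \eqref{abel} vanishes. Thus all $Y_k$, and hence all $y_k$, are zero. Both sides of \eqref{yk} then vanish, which proves the last assertion.\QEDB\par

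\begin{theorem}\label{CS}
Let $Q$ be a torsion-free sheaf on $X$, generated at a general point by a subspace $W\subseteq H^0(Q)$. Assume that $W\to H^0(Q|_D)$ is injective for the intersection $D$ of $n$ general members of $|H|$. Then
$$\deg Q\geq\tau\bigl(\dim W-\rk(Q)\bigr).$$
\end{theorem}

\noindent\textit{Proof.} We may assume that $Q\neq 0$, and that $D$ is the fibre $\{\sigma_1=\dots=\sigma_n=0\}$ of $\pi$. Then $N=W\otimes\cO_{\PP^n}\to\pi_*Q$ is injective, so $(Q,N)$ is a pair. By Lemma \ref{onPn} (1), Proposition \ref{weighted} applies with $a=0$.\QEDB\par

\vspace{5pt}

To pass from semistability to stability we must understand equality. This is done by comparing $\pi$ with a projection of smaller degree.

\begin{lemma}\label{inner}
Assume that $g\geq 1$. Suppose that equality holds in Lemma \ref{sscase} and that $N$ is a trivial bundle. Then $x=1$ or $x=d$.
\end{lemma}

\noindent\textit{Proof.} Write $N=W\otimes\cO_{\PP^n}$ with $W\subseteq H^0(Q)$, and suppose that $2\leq x\leq d-1$. By assumption $\mu(Q)=\tau(x-1)$. Let $C$ be the preimage of a general line, so that $G=Q|_C$ is a vector bundle of rank $q$ and slope $\mu(Q)$. Let $D\subset C$ be a general fibre of $\pi|_C$. By Lemma \ref{sscase}, the map $W\to H^0(G|_J)$ is an isomorphism for every set $J$ of $x$ points of $D$.

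Pick a point $o\in D$. Since $H$ is very ample, the linear system $|D-o|$ on $C$ is base point free. Hence there is a morphism $\rho:C\to\PP^1$ of degree $d-1\geq 2$ having $D-o$ as a fibre. This fibre is reduced, so $\rho$ is separable and Set-up \ref{setup} applies to it, with $\tau$ replaced by
$$\tau'=1+\frac{g}{d-2}.$$
Looking at the fibre $D-o$, we see that $W\otimes\cO_{\PP^1}$ is a subsheaf of $\rho_*G$. We also see that, for every numbering of the sheets of $\rho$, the associated sheaves $I_1,\dots,I_x$ have rank $q$ and the remaining $I_j$ are zero. By \eqref{sums} and Lemma \ref{newton} (2),
$$0=\sum_j\deg I_j\leq x\deg G-q\sum_{i<j\leq x}\deg R_{ij}.$$
Averaging over all numberings and using Lemma \ref{newton} (1), we find $\mu(G)\geq\tau'(x-1)$. This is a contradiction, since $g\geq 1$ implies $\tau'>\tau$.\QEDB\par

\subsection{Stability of syzygy bundles} Fix $m\geq 0$, and let $P$, $c$, $\lambda$ be as in \eqref{lambda}. For the statements about stability we shall assume that
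\begin{equation}\label{hyp}
g\geq 1,\qquad\text{or}\qquad n\geq 2\ \text{ and }\ m\geq 1.
\end{equation}
The following proposition contains the numerical part of the main theorem.

\begin{proposition}\label{mainprop}
Let $(Q,N)$ be a pair such that $N$ is globally generated and $\mu_{\max}(N)\leq m$. Then
\begin{equation}\label{maineq}
\deg Q\geq\lambda\bigl(\rk(N)+c\deg N-\rk(Q)\bigr).
\end{equation}
Suppose that equality holds and that \eqref{hyp} is satisfied. Then there is a saturated subsheaf $Q'\subseteq Q$, of some rank $q'\geq 0$, such that $N(Q')$ has rank $dq'$ and degree $mdq'$, while $N/N(Q')$ has rank $\rk(Q)-q'$ and degree $0$.
\end{proposition}

\noindent\textit{Proof.} \underline{Case 1: $m=0$.} Here $\lambda=\tau$, and $N$ is trivial by Lemma \ref{onPn} (1). So \eqref{maineq} is Proposition \ref{weighted} with $a=0$. Suppose that equality holds and that $g\geq 1$, and consider the Harder--Narasimhan filtration of $Q$. By Proposition \ref{weighted}, all $N_k$ have degree zero. By Lemma \ref{onPn} (1), the saturated subsheaves $N(Q^k)\subseteq N$ are then trivial, and so are the $N_k$. Lemma \ref{inner} shows that the strictly decreasing numbers $x_k$ lie in $\{1,d\}$. We take $Q'=Q^1$ if $x_1=d$, and $Q'=0$ otherwise.
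\smallskip

\noindent\underline{Case 2: $m\geq 1$.} We construct a different filtration of $Q$. Among the saturated subsheaves $Q'\subseteq Q$ with $N(Q')\neq 0$, consider those for which $\mu(N(Q'))$ is maximal. They exist, as these slopes are bounded above and have bounded denominators. Choose one of them, $Q^1$, for which $N(Q^1)$ has maximal rank. Replacing $Q^1$ by the saturation of the image of $\pi^*N(Q^1)\to Q$ does not change $N(Q^1)$, so we may assume that $(Q^1,N(Q^1))$ is a pair. By the maximality of the slope, this pair satisfies the hypothesis of Proposition \ref{weighted} with $a=\mu(N(Q^1))$.

If $Q^1\neq Q$, we repeat the construction with $(Q/Q^1,N/N(Q^1))$, and so on. We obtain a filtration whose graded pieces $(Q_k,N_k)$ are pairs satisfying the hypothesis of Proposition \ref{weighted} with $a=a_k:=\mu(N_k)$. In particular $1\leq x_k\leq d$. The maximality of the rank at each step gives $a_k>a_{k+1}$. Moreover $N_1$ is a subsheaf of $N$ and $N_s$ is a quotient of $N$, so
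$$m\geq a_1>\dots>a_s\geq 0.$$
Summing the inequalities of Proposition \ref{weighted} over $k$, we get
\begin{equation}\label{phisum}
\deg Q-\lambda\bigl(\rk(N)+c\deg N-\rk(Q)\bigr)\geq\sum_kq_k\,\Phi(x_k,a_k),
\end{equation}
where
$$\Phi(x,a):=ad+\tau(x-1)-\lambda\bigl(x(1+ca)-1\bigr).$$
The function $\Phi$ is affine in each variable separately. At the corners of the rectangle $[1,d]\times[0,m]$ it takes the values
$$\Phi(1,0)=\Phi(d,m)=0,\qquad\Phi(d,0)=(d-1)(\tau-\lambda),\qquad\Phi(1,m)=m(d-c\lambda).$$
We have
$$\lambda=\frac{\tau(d-1)+md}{(d-1)+cmd},\qquad\text{hence}\qquad\tau-\lambda=\frac{md\,(c\tau-1)}{dP-1}.$$
Since $c\geq n$ and $\tau\geq 1$, we get $\Phi(d,0)\geq 0$, with strict inequality under \eqref{hyp}. Since $m\geq 1$ and $\tau\leq d/2$, we also have
$$c\lambda<\frac{\tau(d-1)+md}{md}\leq\frac{d-1}{2}+1\leq d,$$
so $\Phi(1,m)>0$. Writing $\xi=(x-1)/(d-1)$ and $\alpha=a/m$, we conclude that
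$$\Phi(x,a)=\xi(1-\alpha)\,\Phi(d,0)+(1-\xi)\alpha\,\Phi(1,m)\geq 0$$
on the whole rectangle. Together with \eqref{phisum} this proves \eqref{maineq}.

Under \eqref{hyp}, the only zeros of $\Phi$ on the rectangle are $(1,0)$ and $(d,m)$. So if equality holds in \eqref{maineq}, each $(x_k,a_k)$ is one of these two points. As the $a_k$ are strictly decreasing, we can take $Q'=Q^1$ if $a_1=m$, and $Q'=0$ otherwise.\QEDB\par

\vspace{5pt}

We can now prove the main theorem.

\begin{theorem}\label{mainthm}
Let $E$ be an Ulrich bundle for $(X,H)$ and let $m\geq 0$.
\begin{itemize}
\item[(1)] The syzygy bundle $M_{E(m)}$ is semistable with respect to $H$.
\item[(2)] If \eqref{hyp} holds, then $M_{E(m)}$ is stable with respect to $H$ if and only if $E$ is.
\end{itemize}
\end{theorem}

\noindent\textit{Proof.} Put $r=\rk(E)$, $V=H^0(E(m))$ and $M=M_{E(m)}$. Recall from \eqref{slopeM} that $\mu(M)=-\lambda$. Let $F\subseteq M$ be a nonzero saturated subsheaf such that
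\begin{equation}\label{neg}
\text{every nonzero subsheaf of } M/F \text{ has negative degree.}
\end{equation}
The sheaf $Q:=(V\otimes\cO_X)/F$ is an extension of $E(m)$ by $M/F$. It is torsion-free, and $\deg Q=-\deg F$. Pushing forward, we get an exact sequence
\begin{equation}\label{pushseq}
0\to\pi_*(M/F)\to\pi_*Q\to\cO_{\PP^n}(m)^{\oplus dr}\to 0.
\end{equation}
By \eqref{neg} and \eqref{push}, all nonzero subsheaves of $\pi_*(M/F)$ have negative degree. Hence every subsheaf $A\subseteq\pi_*Q$ satisfies
\begin{equation}\label{upper}
\deg A\leq m\rk(A),\quad\text{with strict inequality if } A\cap\pi_*(M/F)\neq 0.
\end{equation}

Let $N$ be the image of $V\otimes\cO_{\PP^n}\to\pi_*Q$, and let $B$ be the kernel. Then $(Q,N)$ is a pair, $N$ is globally generated, and $\mu_{\max}(N)\leq m$ by \eqref{upper}. The composite of $V\otimes\cO_{\PP^n}\to\pi_*Q$ with the surjection in \eqref{pushseq} is the evaluation map of $\cO(m)^{\oplus dr}$. Thus $B=0$ if $m=0$, and $B\subseteq M_{\cO(m)}^{\oplus dr}$ if $m\geq 1$. In both cases, using Lemma \ref{onPn} (2) in the second, we have $\rk(B)\leq-c\deg B=c\deg N$. Therefore Proposition \ref{mainprop} gives
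\begin{equation}\label{chain}
\rk(F)=\dim V-\rk(Q)\leq\rk(N)+c\deg N-\rk(Q)\leq\frac{\deg Q}{\lambda}=-\frac{\deg F}{\lambda}.
\end{equation}
In other words, $\mu(F)\leq\mu(M)$.

(1) Let $F$ be the maximal destabilizing subsheaf of $M$. It lies in a trivial bundle, so $\mu(F)\leq 0$. Every nonzero subsheaf of $M/F$ has slope smaller than $\mu(F)$, so \eqref{neg} holds. By \eqref{chain}, $M$ is semistable.

(2) Suppose that $M$ is not stable. By (1), there is a saturated subsheaf $F\subset M$ of slope $-\lambda$ with $0<\rk(F)<\rk(M)$. The quotient $M/F$ is semistable of slope $-\lambda<0$, so \eqref{neg} holds, and both inequalities in \eqref{chain} are equalities. Let $Q'\subseteq Q$ be the subsheaf of rank $q'$ provided by Proposition \ref{mainprop}. Then
$$\rk(F)=\rk(N)+c\deg N-\rk(Q)=(d-1)q'+cmdq'=q'(dP-1).$$
Comparing with \eqref{slopeM}, we see that $0<q'<r$. The sheaf $N(Q')$ has slope $m$, so it meets $\pi_*(M/F)$ trivially by \eqref{upper}. It also has the same rank as $\pi_*Q'$. Hence $Q'\cap(M/F)=0$, that is, $Q'$ embeds in $E(m)$. Furthermore $\deg\pi_*Q'\geq\deg N(Q')=mdq'$, and \eqref{push} gives
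$$\mu(Q')\geq md+\tau(d-1)=\mu(E(m)).$$
Thus $E$ is not stable.

Conversely, suppose that $E$ is not stable. Since $E$ is semistable, it has a saturated subsheaf $E'$ of the same slope and of rank $r'$ with $0<r'<r$. By \eqref{push}, $\pi_*E'$ is a saturated subsheaf of degree zero of $\pi_*E$, so it is trivial by Lemma \ref{onPn} (1). Hence $E'(m)$ is globally generated and $h^0(E'(m))=dr'P$. The kernel of its evaluation map is a subsheaf of $M$ of rank $r'(dP-1)$ and slope $-\lambda$. Thus $M$ is not stable.\QEDB\par

\begin{remark}\label{sharp}
(1) Assumption \eqref{hyp} excludes two situations with $g=0$, and stability can fail in each. If $X=\PP^1$, then $M_{E(m)}$ is a direct sum of copies of $\cO(-1)$ for every $m$. If $X=\PP^1\times\PP^1$ and $H=\cO(1,2)$, then $E=\cO(0,3)$ is an Ulrich line bundle and $M_E=\cO(0,-1)^{\oplus 3}$.

(2) Semistability can fail when $H$ is only ample and globally generated. Let $X$ be a hyperelliptic curve of genus $g\geq 4$ with hyperelliptic pencil $A$, and let $H=A^{\otimes 2}$. Choose a line bundle $L$ of degree $g-1$ without sections, and put $E=L\otimes H$. Then $E(-1)$ has no cohomology, $h^0(E)=4$, and $\mu(M_E)=-(g+3)/3<-2$. On the other hand, a nonzero section of $E\otimes A^*=L\otimes A$ embeds the line bundle $M_A=A^*$, of degree $-2$, in $M_E$.
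\end{remark}

\subsection{Moduli points of syzygy bundles} Let $X$ be a surface. Recall that if $M$ is a stable bundle with $\Ext^2(M,M)=0$, then the moduli space of stable sheaves with the rank and numerical Chern classes of $M$ is smooth at $[M]$, of dimension $1-\chi(M,M)$ (\cite{HL97}, Section 4.5). Here the determinant is not fixed. For syzygy bundles on surfaces with $p_g=0$, this vanishing holds whether or not it holds for $E$.

\begin{proposition}\label{unobs}
Let $X$ be a smooth projective surface with $p_g(X)=0$, and let $E$ be a stable Ulrich bundle of rank $r$ for $(X,H)$. Let $m\geq 0$, with $m\geq 1$ if $g=0$, and put $w=dr\binom{m+2}{2}$. Then $M_{E(m)}$ defines a smooth point of the moduli space of stable sheaves, and the dimension at this point is
$$1-\chi(E,E)+\bigl(2-\chi(\cO_X)\bigr)w^2+w\,c_1(E(m))\cdot K_X.$$
In particular, it is $1-\chi(E,E)+w^2$ on an Enriques surface and $1-\chi(E,E)+2w^2$ on a bielliptic surface.
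\end{proposition}

\noindent\textit{Proof.} The bundle $M=M_{E(m)}$ is stable by Theorem \ref{mainthm}. Put $V=H^0(E(m))$, so that $\dim V=w$. Applying $\Hom(-,K_X)$ to \eqref{*}, we get an exact sequence
$$V^*\otimes H^0(K_X)\to\Hom(M,K_X)\to\Ext^1(E(m),K_X)\cong H^1(E(m))^*.$$
The outer terms vanish, so $\Hom(M,K_X)=0$. By Serre duality,
$$\Ext^2(M,M)^*\cong\Hom(M,M\otimes K_X)\subseteq V\otimes\Hom(M,K_X)=0.$$
Finally, \eqref{*} gives
$$\chi(M,M)=w^2\chi(\cO_X)-w\,\chi(E(m))-w\,\chi(E(m)^*)+\chi(E,E).$$
Here $\chi(E(m))=w$, and $\chi(E(m)^*)=w+c_1(E(m))\cdot K_X$ by Riemann--Roch. The formula for the dimension follows.\QEDB\par

\end{document}
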